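\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CG}{\mathcal{G}}
\newcommand{\thgrp}{\pi_{1,\theta}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Ell}{\mathrm{Ell}_\theta}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\fix}{Fix}

\title[Discrete fundamental groups of warped cones]
{Discrete fundamental groups of warped cones: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vigolo's formula for the discrete fundamental
groups of the high level sets of a warped cone. We invert the
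discretisation map one step at a time in the semidirect product groupoid
of the action, and a single compactness argument shows that the inverse
is well defined. The proof is self-contained and applies to any finite
set of homeomorphisms of a compact geodesic space, at any real scale
$\theta\geq1$.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the loops that remain visible in a warped cone when
it is observed at a fixed scale. They were determined by Vigolo in
\cite{Vig19}, and our purpose is to reach his answer by a shorter route.

\subsection{Warped cones and expanders}
Let $S$ be a finite set of homeomorphisms of a compact metric space $X$.
Multiply the metric by $t$, and then allow travel from any point $x$ to
$sx$, for $s\in S$, at cost $1$. The resulting spaces $(X,\delta_S^t)$
model the level sets of the warped cone of Roe \cite{Roe05}. For suitable
actions with a spectral gap they are uniformly quasi-isometric to
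expander graphs \cite{Vig16}, so their coarse invariants can be used to
tell expanders apart.

\subsection{Discrete fundamental groups}
One source of such invariants is the group $\thgrp$ of \cite{BCW14},
whose elements are homotopy classes of closed chains with steps of size
at most $\theta$. Delabie and Khukhro \cite{DeKh17} computed it for box
spaces. Its computation for warped cones yields coarsely simply connected
expanders, as well as expanders that are not coarsely equivalent to any
box space \cite{Vig19,AKLS21}.

\subsection{Main results}
We reprove the main theorem of \cite{Vig19}, which is Theorem~1.3 there
and, in precise form, Theorem~7.1. (We follow the numbering of the arXiv
version.) Write $F_S$ for the free group on $S$.

\begin{thm}[Vigolo]\label{thm:intro}
Let $X$ be a compact, semi-locally simply connected geodesic space and
let $\theta\geq1$. For all sufficiently large $t$,
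\[
 \thgrp(X,\delta_S^t)\cong\bigl(\pi_1(X)\rtimes F_S\bigr)\big/\ncl{K_\theta},
\]
where $K_\theta$ is an explicit set of elements lying over the words of
length at most $4\lfloor\theta\rfloor$ that have a fixed point in $X$.
\end{thm}

The full statement is Theorem~\ref{thm:main}. It includes the part of
\cite[Theorem~7.1]{Vig19} that does not require semi-local simple
connectedness. It also dispenses with the assumptions made there that
$\theta$ is an integer and that all paths are homotopic to rectifiable
ones.

The argument is as follows. The group $\pi_1(X)\rtimes F_S$ is a vertex
group of a groupoid whose arrows are pairs (path, word). Every step of
size at most $\theta$ is the discretisation of a \emph{short} arrow, and
we label the step by that arrow. A closed product of four short arrows
consists of a word of bounded length and a tiny path. By compactness it
is trivial modulo $K_\theta$ when $t$ is large. Hence the labels are
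unambiguous modulo $K_\theta$, and multiplying them along a chain inverts
the discretisation.

\subsection{Historical note}
The proof in \cite{Vig19} has three stages. It develops a homotopy theory
of paths with jumps and computes its fundamental group (Theorem~4.9). It
finds the kernel of the discretisation by filling discrete homotopies
with geodesics and comparing every rectifiable path with a chain of
geodesics (Theorem~5.3). Finally it analyses free homotopy classes of
short loops by means of iterated neighbourhoods (Theorem~7.1). Here the
first stage is replaced by a multiplication rule. The comparison with
geodesics disappears, because we measure paths by diameter and so need to
check the inverse only on short arrows. One passage to a subsequence
replaces the third stage.

Several ingredients are borrowed. The discretisation map and the idea of
producing fixed points from short loops by compactness come from
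\cite{Vig19}. Fisher, Nguyen and van Limbeek \cite{FNvL19} independently
computed $\thgrp$ for free isometric actions on manifolds, and they too
label steps by group elements. The role of loops with four steps goes
back to \cite{BKLW01}, and the sampling of continuous paths is standard
\cite{BCW14,PlWi13}. The multiplication rule is due to Rhodes
\cite{Rho66}. Brown and Higgins \cite{BrHi02} use the corresponding
groupoid in their version of Armstrong's theorem on orbit spaces
\cite{Arm68}, which they prove by checking a universal property; our
Proposition~\ref{prop:factor} follows that pattern. No result from these
papers is assumed below.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:discrete}
and~\ref{sec:groupoid} define the two groupoids to be compared, and
Section~\ref{sec:discretisation} maps one to the other. The theorem is
proved in Section~\ref{sec:main}. The appendix checks that the same proof
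applies to the metric that a level set inherits from the whole cone.

\section{Conventions and preliminaries}\label{sec:prelim}

\subsection{Topology}
Throughout, $(X,d)$ is a compact geodesic space with a base point $x_0$.
Paths are continuous, and homotopies of paths fix the endpoints. We write
$\gamma^*$ for the reverse of $\gamma$, $\diam\gamma$ for the
$d$-diameter of its image, and $c_x$ for the constant path at $x$. We
call $X$ \emph{semi-locally simply connected} if each point has a
neighbourhood all of whose loops are null-homotopic in $X$.

Paths, and arrows of groupoids, are composed from left to right. An arrow
is \emph{closed} if its source and target agree. A morphism of groupoids
\emph{kills} an arrow if it sends it to an identity.

\subsection{Actions and warped metrics}
Fix a finite set $S$ of homeomorphisms of $X$. The free group $F_S$ acts
on $X$ on the left; its identity is $e$ and its word length is $|\cdot|$.
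Fix also a real number $\theta\geq1$, and put $k=\lfloor\theta\rfloor$.

For $t\geq1$, the \emph{warped metric} $\delta=\delta_S^t$ is the largest
metric with $\delta\leq td$ and $\delta(x,sx)\leq1$ for all $x\in X$ and
$s\in S$. As in \cite{Roe05},
\begin{equation}\label{eq:warped}
 \delta(x,y)=\min\Bigl\{n+t\sum_{i=0}^n d(u_i,v_i)\Bigr\},
\end{equation}
where $n\geq0$, $u_0=x$, $v_n=y$, and $u_i=s_iv_{i-1}$ with
$s_i\in S^{\pm1}$ for $1\leq i\leq n$. Indeed, the infimum of these sums
is a metric obeying both constraints, and it dominates any other such
metric by the triangle inequality. It is attained because only
$n\leq td(x,y)$ matters, and for each choice of $s_1,\dots,s_n$ we are
minimising a continuous function on a compact space.

\section{Discrete fundamental groupoid}\label{sec:discrete}

A \emph{$\theta$-path} is a sequence $(z_0,\dots,z_n)$ in $X$ with
$\delta(z_{i-1},z_i)\leq\theta$ for all $i$. Two $\theta$-paths with the
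same endpoints are \emph{adjacent} if they have the same number of
entries and corresponding entries are at distance at most $\theta$.
Adjacency and repetition of an entry generate the equivalence relation of
\emph{$\theta$-homotopy}. This is the relation used in \cite{Vig19},
since a grid homotopy is a sequence of adjacent rows.

The classes $[z_0,\dots,z_n]$ form a groupoid $\Pi_\theta$ under
concatenation. Inverses are given by reversal, because $(x,y,x)$ is
adjacent to $(x,x,x)$. The vertex group at $x_0$ is the \emph{discrete
fundamental group} $\thgrp((X,\delta),x_0)$.

\begin{lem}\label{lem:ladder}
Let $Z=(z_0,\dots,z_n)$ be a $\theta$-path.
\begin{enumerate}[\rm(i)]
 \item If $Z'=(z'_0,\dots,z'_n)$ is a $\theta$-path with
 $\delta(z_i,z_i')\leq\theta$ for all $i$, then
 $[Z][z_n,z_n']=[z_0,z_0'][Z']$.
 \item If $\delta(z_0,z_i)\leq\theta$ for all $i$, then $[Z]=[z_0,z_n]$.
 \item If $n=4$ and $z_4=z_0$, then $[Z]$ is trivial.
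\end{enumerate}
\end{lem}

\begin{proof}
For (i), note that $(z_0,z_0,\dots,z_n,z_n')$ is adjacent to
$(z_0,z_0',\dots,z_n',z_n')$. For (ii), take $Z'$ constant at $z_0$. For
(iii), apply (i) to $(z_0,z_1)$ and $(z_3,z_2)$.
\end{proof}

\section{The groupoid of the action}\label{sec:groupoid}

\begin{de}
The groupoid $\CG$ has object set $X$. An arrow from $x$ to $y$ is a pair
$(\gamma,w)$, where $w\in F_S$ and $\gamma$ is a path from $x$ to $wy$,
taken up to homotopy. Products and inverses are
\[
 (\gamma,w)(\gamma',w')=\bigl(\gamma\,w(\gamma'),\,ww'\bigr),\qquad
 (\gamma,w)^{-1}=\bigl(w^{-1}(\gamma^*),\,w^{-1}\bigr).
\]
An arrow $(\gamma,e)$ is a \emph{slide}. An arrow $(c_x,s)$ with
$s\in S^{\pm1}$ is a \emph{jump}; it goes from $x$ to $s^{-1}x$.
\end{de}

An arrow $(c_x,w)$ is a product of $|w|$ jumps, and every arrow is a
slide followed by an arrow of this form.

Let $G$ be the vertex group of $\CG$ at $x_0$. The projection
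$G\to F_S$ has kernel $\pi_1(X,x_0)$. For each $s\in S$ choose a path
$\alpha_s$ from $x_0$ to $sx_0$. Then $s\mapsto(\alpha_s,s)$ extends to a
splitting $w\mapsto(\alpha_w,w)$ of the projection. This gives an
isomorphism
\begin{equation}\label{eq:semidirect}
 \pi_1(X,x_0)\rtimes_{\phi_S}F_S\xrightarrow{\ \cong\ }G,\qquad
 ([\gamma],w)\longmapsto(\gamma\alpha_w,w),
\end{equation}
where $\phi_S(w)[\gamma]=[\alpha_w\,w(\gamma)\,\alpha_w^*]$.

\section{Discretisations of arrows}\label{sec:discretisation}

Let $\gamma$ be a path. A partition of its domain is \emph{fine} if each
subinterval has image of $\delta$-diameter at most $\theta$. Since
$\delta\leq td$, every partition of small enough mesh is fine. Let
$\widehat\gamma\in\Pi_\theta$ be the class of the sequence of values of
$\gamma$ at the points of a fine partition. By Lemma~\ref{lem:ladder}(ii)
it is unchanged by refinement, so it does not depend on the partition. It
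depends only on the homotopy class of $\gamma$, because sampling a
homotopy on a fine enough grid gives a sequence of adjacent
$\theta$-paths.

For a word $w=s_1\cdots s_n$ in $S^{\pm1}$ and a point $y$, put
\[
 J_w(y)=[\,s_1\cdots s_ny,\ s_2\cdots s_ny,\ \dots,\ s_ny,\ y\,].
\]
Cancelling a pair $ss^{-1}$ removes a backtrack, so $J_w(y)$ depends only
on $y$ and the element $w\in F_S$. Clearly
$J_{ww'}(y)=J_w(w'y)J_{w'}(y)$.

\begin{lem}\label{lem:Phi}
Sending an arrow $(\gamma,w)\colon x\to y$ to $\widehat\gamma\,J_w(y)$
defines a morphism $\Phi_t\colon\CG\to\Pi_\theta$ which is the identity
on objects.
\end{lem}

\begin{proof}
Both $\gamma\mapsto\widehat\gamma$ and $J$ respect concatenation, so we
only need
\[
 \widehat{w(\gamma)}\,J_w(y)=J_w(x)\,\widehat\gamma
\]
for every path $\gamma$ from $x$ to $y$. For $w\in S^{\pm1}$ this is
Lemma~\ref{lem:ladder}(i), applied with a partition that is fine for both
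$w(\gamma)$ and $\gamma$. The general case follows by induction on $|w|$.
\end{proof}

Composing \eqref{eq:semidirect} with $\Phi_t$ gives a homomorphism
\[
 \widehat\Phi_S\colon\pi_1(X,x_0)\rtimes_{\phi_S}F_S\longrightarrow
 \thgrp\bigl((X,\delta_S^t),x_0\bigr).
\]
It samples $\gamma\alpha_w$ and then jumps from $wx_0$ back to $x_0$, so
it is the map of the same name in \cite{Vig19}.

\begin{de}\label{de:short}
A jump \emph{costs} $1$, and sliding along a path $\gamma$ \emph{costs}
$t\diam\gamma$. An arrow is \emph{short} (at level $t$) if it can be
written as a product of slides and jumps of total cost at most $\theta$.
\end{de}

\begin{lem}\label{lem:short}
For every $t\geq1$ the following hold.
\begin{enumerate}[\rm(i)]
 \item Identities, inverses of short arrows, and products of at most $k$
 jumps are short. Every arrow is a product of short arrows.
 \item There is a short arrow $a\colon x\to y$ if and only if
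 $\delta(x,y)\leq\theta$. Every such arrow satisfies $\Phi_t(a)=[x,y]$.
 \item A short arrow is a product, in some order, of at most $k$ jumps
 and at most $k+1$ slides along paths of diameter at most $\theta/t$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first sentence is immediate. For the second, cut a path into
pieces of diameter at most $\theta/t$.

(ii) If $\delta(x,y)\leq\theta$, take a minimiser in \eqref{eq:warped}
and join each $u_i$ to $v_i$ by a geodesic. This gives a short arrow.
Conversely, write a short arrow $a\colon x\to y$ as in
Definition~\ref{de:short}. By the triangle inequality, every point
visited by its slides and jumps is within $\delta$-distance $\theta$ of
$x$. Thus $\delta(x,y)\leq\theta$, and $\Phi_t(a)=[x,y]$ by
Lemma~\ref{lem:ladder}(ii).

(iii) Merge consecutive slides. This does not increase the cost.
\end{proof}

\section{Computing the discrete fundamental group of warped cones}
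\label{sec:main}

Call an arrow \emph{elliptic} if it has the form $(c_z,w)$ with $wz=z$
and $|w|\leq4k$. The next proposition constructs the inverse of the
discretisation.

\begin{prop}\label{prop:factor}
Let $q\colon\CG\to Q$ be a morphism to a group. Suppose that
\begin{enumerate}[\rm(a)]
 \item $q$ kills every elliptic arrow;
 \item every $z\in X$ has a neighbourhood $U$ such that $q$ kills
 $(\lambda,e)$ for every loop $\lambda$ in $U$ based at $z$.
\end{enumerate}
Then for all sufficiently large $t$ there is a morphism
$\Psi\colon\Pi_\theta\to Q$ with $q=\Psi\circ\Phi_t$.
\end{prop}

\begin{proof}
We first claim that, for large $t$, \emph{$q$ kills every closed product
of four short arrows}. Otherwise there are $t_n\to\infty$ and such
products $a_n=(\gamma_n,w_n)$ at level $t_n$, based at points $y_n$, with
$q(a_n)\neq1$. By Lemma~\ref{lem:short}(iii) and the multiplication rule,
$|w_n|\leq4k$, and $\gamma_n$ is a concatenation of at most $4k+4$ paths
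$u(\sigma)$ with $|u|\leq4k$ and $\diam\sigma\leq\theta/t_n$. These
finitely many homeomorphisms $u$ are uniformly continuous, so
$\diam\gamma_n\to0$.

Pass to a subsequence with $w_n=w$ constant and $y_n\to z$. Since
$\gamma_n$ joins $y_n$ to $wy_n$, we have $wz=z$. Let $\beta_n$ be a
geodesic from $z$ to $y_n$. Then
\[
 (\beta_n,e)\,a_n\,(\beta_n,e)^{-1}=(\lambda_n,e)\,(c_z,w),
 \qquad\text{where }\lambda_n=\beta_n\,\gamma_n\,w(\beta_n^*).
\]
The loops $\lambda_n$ are based at $z$ and converge uniformly to $z$. By
(a) and (b), $q$ kills the right-hand side for large $n$. This
contradicts $q(a_n)\neq1$ and proves the claim.

Fix $t$ for which the claim holds. When $\delta(x,y)\leq\theta$, choose a
short arrow $a\colon x\to y$ and put $\psi(x,y)=q(a)$. If $a'$ is another
choice, the claim applied to $a$, $a'^{-1}$ and two identities gives
$q(a)=q(a')$. In particular $\psi(x,x)=1$. Define
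\[
 \Psi[z_0,\dots,z_n]=\psi(z_0,z_1)\cdots\psi(z_{n-1},z_n).
\]
Repeating an entry does not change this product. If $(z_i)$ and $(z_i')$
are adjacent, the claim gives
\[
 \psi(z'_{i-1},z'_i)
 =\psi(z_{i-1},z'_{i-1})^{-1}\,\psi(z_{i-1},z_i)\,\psi(z_i,z'_i).
\]
Multiplying over $i$ and using $z_0=z_0'$ and $z_n=z_n'$, we see that the
two products agree. So $\Psi$ is a well-defined morphism. By
Lemma~\ref{lem:short}(ii), $\Psi\circ\Phi_t$ and $q$ agree on short
arrows, and by Lemma~\ref{lem:short}(i) they agree everywhere.
\end{proof}

Now put
\begin{align*}
 \Ell&=\bigl\{w\in F_S\bigm| |w|\leq4k,\ \fix(w)\neq\emptyset\bigr\},\\
 K_\theta&=\bigl\{\bigl([\beta\,w(\beta^*)\,\alpha_w^*],w\bigr)\bigm|
   w\in\Ell,\ \beta(0)=x_0,\ \beta(1)\in\fix(w)\bigr\},
\end{align*}
and let $\ncl{\Ell}$ and $\ncl{K_\theta}$ be their normal closures in
$F_S$ and in $\pi_1(X,x_0)\rtimes_{\phi_S}F_S$ respectively.

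\begin{thm}\label{thm:main}
Let $S$ be a finite set of homeomorphisms of a compact geodesic space
$X$, and let $\theta\geq1$. There is $t_0$ such that for every $t\geq t_0$
the map $\widehat\Phi_S$ is surjective and the following hold.
\begin{enumerate}[\rm(i)]
 \item An element $w\in F_S$ belongs to $\ncl{\Ell}$ if and only if
 $([\gamma],w)\in\ker\widehat\Phi_S$ for some loop $\gamma$.
 \item If $X$ is semi-locally simply connected, then
 $\ker\widehat\Phi_S=\ncl{K_\theta}$. Consequently
 \[
  \thgrp\bigl((X,\delta_S^t),x_0\bigr)\cong
  \bigl(\pi_1(X,x_0)\rtimes_{\phi_S}F_S\bigr)\big/\ncl{K_\theta}.
 \]
\end{enumerate}
\end{thm}

\begin{proof}
Identify the semidirect product with $G$ by \eqref{eq:semidirect}. Then
$\widehat\Phi_S$ is the restriction of $\Phi_t$ to $G$, and $K_\theta$
consists of the conjugates
\[
 \bigl(\beta\,w(\beta^*),w\bigr)=(\beta,e)\,(c_z,w)\,(\beta,e)^{-1}
\]
of elliptic arrows by slides from $x_0$.

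By Lemma~\ref{lem:short}(ii), each step of a $\theta$-path is the image
of an arrow with the same endpoints, so $\widehat\Phi_S$ is surjective.
An elliptic arrow is a product of at most $4k$ jumps, hence of four short
arrows. Its image under $\Phi_t$ is therefore a closed $\theta$-path with
four steps, which is trivial by Lemma~\ref{lem:ladder}(iii). Thus
$\ncl{K_\theta}\subseteq\ker\widehat\Phi_S$. Since $\ncl{K_\theta}$
projects onto $\ncl{\Ell}$, this also proves the `only if' part of (i).

For the `if' part, define $q\colon\CG\to F_S/\ncl{\Ell}$ by sending
$(\gamma,w)$ to the class of $w$. It kills all elliptic arrows and all
slides. By Proposition~\ref{prop:factor} it factors through $\Phi_t$ for
large $t$, so it kills $\ker\widehat\Phi_S$.

For (ii), choose a slide $b_x\colon x_0\to x$ for each $x\in X$, with
$b_{x_0}$ the identity. Define $q\colon\CG\to G/\ncl{K_\theta}$ by sending
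$a\colon x\to y$ to the class of $b_x\,a\,b_y^{-1}$. This morphism
satisfies (a) by the description of $K_\theta$ above, and (b) because $X$
is semi-locally simply connected. So it too factors through $\Phi_t$ for
large $t$. Its restriction to $G$ is the quotient map, whence
$\ker\widehat\Phi_S\subseteq\ncl{K_\theta}$.
\end{proof}

\begin{rmk}
For integer $\theta$, the sets $\Ell$ and $K_\theta$ are exactly those of
\cite[Theorem~7.1]{Vig19}. The hypothesis made there that $(X,\delta_S)$
is jumping-geodesic includes, by definition, that $(X,d)$ is geodesic.
Theorem~\ref{thm:main} therefore contains that theorem.
\end{rmk}

The basic examples of \cite{Vig19} can be read off at once.

\begin{cor}
If $X$ is simply connected, then
$\thgrp(X,\delta_S^t)\cong\langle S\mid\Ell\rangle$ for large $t$. This
group is trivial if $S$ consists of rotations of $\mathbb S^{2m}$,
$m\geq1$. If $S$ generates a finitely presented group $\Gamma$ acting
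freely on $X$, it is $\Gamma$ once $\theta$ is large enough.
\end{cor}

\begin{proof}
The first claim is Theorem~\ref{thm:main}(ii). A rotation of
$\mathbb S^{2m}$ has a fixed point, so in that case $S\subseteq\Ell$. For
a free action, $\Ell$ is the set of relations of $\Gamma$ of length at
most $4k$.
\end{proof}

\appendix

\section{Level sets of the (unified) warped cone}

Let $(X,g)$ be a compact connected Riemannian manifold. Give
$X\times[1,\infty)$ the metric $r^pg+dr^2$, where $r$ is the height and
$p>0$; the usual cone has $p=2$. Warp this metric by the
height-preserving action of $F_S$, and let $\rho_t$ be the metric induced
on the level set $X\times\{t\}$. We check that \emph{Theorem~\ref{thm:main}
also holds with $\rho_t$ in place of $\delta_S^t$}.

The metric $\rho_t$ is bounded by a multiple of $d$ and satisfies
$\rho_t(x,sx)\leq1$. This is all that was used to construct $\Phi_t$. Now
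call an arrow \emph{short} if it is the projection to $X$ of a string of
rectifiable paths and jumps in the cone that begins and ends at height
$t$ and has total length at most $\theta$, each jump counting as $1$. We
verify Lemma~\ref{lem:short} for this notion, with $t>\theta$.

Part (i) holds because every path in $X$ is homotopic to a piecewise
smooth one. For (ii), the cone is proper and geodesic, so warped
distances are attained by such strings, as in \eqref{eq:warped}. Suppose
that a point $(z,r)$ cuts a string starting at $(x,t)$ into parts of
lengths $\ell_1$ and $\ell_2$. The second part returns to height $t$, so
$|t-r|\leq\ell_2$ and
\[
 \rho_t(x,z)\leq\ell_1+|t-r|\leq\ell_1+\ell_2\leq\theta.
\]
Hence Lemma~\ref{lem:ladder}(ii) applies as before. Finally, the string
stays at height at least $t-\theta$, so (iii) holds with
$\theta(t-\theta)^{-p/2}$ in place of $\theta/t$. Section~\ref{sec:main}
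uses short arrows only through Lemma~\ref{lem:short}, and uses of this
bound only that it tends to $0$. Its proofs therefore apply unchanged.

\end{document}
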